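# Covering with homothets of limited capacity costs only a polynomial factor in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^d$ be a convex body. Solé Pi proved that a non-degenerate set of $n$ points can be covered by $O_d(n/k)$ homothets of $C$ containing at most $k$ points each. He also proved that one can pack $\Omega_d(n/k)$ homothets containing at least $k$ points each, and gave the analogues for measures. The known constants are exponential in $d$. We reduce the covering constant to $O(d^2\log d)$ for every convex body and to $O(d\log d)$ for Euclidean balls. We show that the optimal constant for fractional covers is $\Theta(d)$. For packing we obtain the constant $\Omega(\operatorname{vol}C/\operatorname{vol}(C-C))$. No general-position assumption is needed.

## 1. Introduction

Throughout, $d\ge2$, $C\subset\mathbb R^d$ is a convex body, and a *homothet* is a set $x+tC$ with ratio $t>0$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

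Fix a capacity $k>0$ and a finite Borel measure $\mu$ on $\mathbb R^d$, and put
$$N=\mu(\mathbb R^d)/k.$$
A set is *light* if its measure is at most $k$. We call $\mu$ *admissible* if $N>1$ and every point has a light neighbourhood. When $N>1$, this includes all nonatomic measures. It also includes the counting measure of any finite set $S$ when $k$ is a positive integer, in which case $N=|S|/k$.

### Previous results

Solé Pi [19] proved that there are constants $c_{f,d},c_{g,d}>0$, independent of $C$, with the following property. Under a non-degeneracy hypothesis, $c_{f,d}N$ light homothets suffice to cover $S$ (or a ball carrying $\mu$), and one can pack $c_{g,d}N$ homothets of measure at least $k$. He asked for the optimal constants [19, Problem 1].

The best bounds we know for $c_{f,d}$ and $1/c_{g,d}$ are exponential in $d$. They come from [19] and from Besicovitch-type theorems. The Besicovitch constant, which bounds both quantities, is at most $5^d$ for symmetric bodies (Füredi and Loeb [5]) and $(2.641+o(1))^d$ for Euclidean balls (Sullivan [20]). Naszódi, Pach and Swanepoel [15] give related exponential bounds for arbitrary bodies.

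These coverings use homothets centred at the points to be covered, and that restriction forces an exponential loss. To see this, take $k=2^{\Omega(d)}$ unit vectors at mutual distances greater than $1.1$, together with $k$ points very close to the origin. Then $N=2$, but a light ball centred at one of these points contains at most one of the unit vectors.

In the other direction, Lebesgue measure on a large cube shows that $c_{f,d}\ge\vartheta(C)$ and $c_{g,d}\le\delta(C)$, where $\vartheta$ and $\delta$ are the translative covering and packing densities [19]. Rogers [17] proved $\vartheta(C)=O(d\log d)$, and a recent preprint [16] constructs bodies with $\vartheta(C)=\Omega(d\log d)$. The concluding section of [19] asserts that exponential growth of $c_{f,d}$ is necessary. We show that it is not.

### New results

A *fractional cover* of $S$ assigns nonnegative weights to light homothets so that each point of $S$ lies in homothets of total weight at least $1$.

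**Theorem 1 (covering).** Let $C\subset\mathbb R^d$ be any convex body.

(a) For every admissible $\mu$, every compact set can be covered by $O(d^2\log d)\,N$ light homothets.

(b) Every finite set $S$ with $|S|>k$ has a fractional cover of weight $O(d)\,N$, and a cover by $O(d\log 2k)\,N$ light homothets.

(c) If $C$ is a simplex, then for each positive integer $k$ there are arbitrarily large sets $S$ whose fractional covers all have weight at least $\frac14\min(k,d)\,N$.

**Theorem 2 (Euclidean balls).** If $C$ is a Euclidean ball, the bound in Theorem 1(a) improves to $O(d\log d)\,N$. The bounds in Theorem 1(b) improve to $4eN$ and $4e(1+\ln k)N$, which do not depend on the dimension.

**Theorem 3 (packing).** For every convex body $C$ and admissible $\mu$, there are
$$\Omega\!\left(\frac{\operatorname{vol}C}{\operatorname{vol}(C-C)}\right)N$$
pairwise disjoint homothets of measure at least $k$. This is $\Omega(2^{-d})N$ for symmetric $C$. By the Rogers–Shephard inequality [18], it is $\Omega(\sqrt d\,4^{-d})N$ for every $C$.

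Thus the optimal fractional constant is $\Theta(d)$. For point sets with $k\le d^{O(1)}$, the optimal covering constant is $\min(k,d)$ up to a factor $O(\log d)$. For unrestricted $k$, a gap remains between $d\log d$ and $d^2\log d$.

For balls, Theorem 2 gives for every measure the order of the best known bound for Lebesgue measure. It is within a factor $O(\log d)$ of the Coxeter–Few–Rogers lower bound [3]. Theorem 3 gives for every measure the order of the Minkowski–Hlawka bound. An exponential improvement of it for balls would be an exponential improvement for sphere packings, where the record is $\Omega(2^{-d}d^2\log\log d)$ [6].

For non-symmetric bodies, the stated bounds in Theorem 1 use the recent solution of the Kannan–Lovász–Simonovits (KLS) conjecture [1, 2]. Using the published estimate [11] instead costs a factor $\sqrt{\log d}$. Using only the Brunn–Minkowski inequality costs a factor $d$, so the bound remains polynomial. The symmetric case and Theorems 2 and 3 do not use KLS estimates.

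### Method

Choose a random point $p$ according to $\mu$ and a random position $u\in C$. Grow a homothet, keeping $p$ in position $u$, for as long as it stays light. An isoperimetric inequality inside $C$ shows that this random homothet covers any given point with probability $\Omega(1/(dN))$ (Section 3). For balls, an inversion improves this to $\Omega(1/N)$ (Section 4).

We then pass from a fractional cover to a cover, in the spirit of Rogers [17] and Naszódi [14]. The difficulty here is to avoid a factor depending on $N$ or on the range of scales of $\mu$ (Section 5).

## 2. Notation and tools

Dividing $\mu$ by $k$, we assume that "light" means "of measure at most $1$" and that $\mu(\mathbb R^d)=N$. We write $C^\circ$ for the interior of $C$, $B(y,t)$ for the open Euclidean ball, and $B^d$ for the closed unit ball. Let $P$ be the uniform probability measure on $C$. Put
$$\theta=1-1/d,\qquad\lambda=1+1/d,$$
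so that $\theta^d\ge1/4$ and $\lambda^d\le e$.

The problems are affinely invariant. We always place the centroid of $C$ at the origin and write $\|x\|=\min\{t\ge0:x\in tC\}$. This gauge need not be symmetric. We call $C$ *isotropic* if $P$ has identity covariance matrix. In that position,
$$B^d\subset C\subset(d+1)B^d,\qquad -C\subset dC.\tag{1}$$
The first two inclusions are [10, Theorem 4.1]. The last is the classical Minkowski–Radon inclusion.

Let $\psi_d$ be the least number such that
$$\int|g-m|\,dP\le\psi_d\int|\nabla g|\,dP\tag{2}$$
for all isotropic $C\subset\mathbb R^d$ and all Lipschitz functions $g$ with a median $m$. Klartag [11] proved $\psi_d=O(\sqrt{\log d})$. The solution of the KLS conjecture [1, 2] gives $\psi_d=O(1)$; see [13] for the equivalence of its Poincaré and Cheeger forms.

Define the local scale
$$\rho(y)=\sup\{t:B(y,t)\text{ is light}\}.$$
For admissible $\mu$, this function is positive, finite and $1$-Lipschitz, and it tends to infinity with $|y|$. By continuity of measure,
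$$\mu\big(B(y,\rho(y))\big)\le1\le\mu\big(\overline B(y,\rho(y))\big).\tag{3}$$

For $p\in\mathbb R^d$ and $u\in C$, the sets $p+t(C^\circ-u)$ increase with $t>0$. Let $T(p,u)\in(0,\infty]$ be the supremum of those $t$ for which this set is light, and put
$$H(p,u)=\bigcup_{0<t<T(p,u)}\big(p+t(C^\circ-u)\big).$$
The set $H(p,u)$ is open, convex and light, and its closure contains $p$. It contains every light set of the form $p+t(C^\circ-u)$. Each compact subset of $H(p,u)$ lies in a closed homothet contained in $H(p,u)$.

The measure of an open homothet is lower semicontinuous in its parameters, so $T$ and the similar thresholds used below are Borel. An open set lies in $H(p,u)$ as soon as a countable dense subset of it does. Hence the sets of pairs $(p,u)$ considered below are measurable.

**Definition.** Let $W\ge1$ and $L\ge2$. A pair $(p,u)$ is *good for $y$* if
$$B(y,\rho(y)/L)\subset H(p,u)\qquad\text{and}\qquad|p-y|\le L\rho(y).$$
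A Borel measure $\beta$ on $C$ is a *$(W,L)$-sampler* if $\beta(C)\le W$ and, for every admissible $\mu$ and every $y\in\mathbb R^d$, the pairs good for $y$ have $(\mu\otimes\beta)$-measure at least $1$.

## 3. A sampler for every convex body

Define the linear invariant
$$\gamma(C)=\inf\Big\{P\big(A+\tfrac1dC\big)-\tfrac12:\ A\subset C\text{ compact},\ P(A)\ge\tfrac12\Big\}.$$

**Lemma 4.** If $-C\subset\alpha C$, then $\gamma(C)\ge\dfrac1{3(1+\alpha)d}$. For every $C$, we have $\gamma(C)\ge\dfrac1{2(1+d\psi_d)}$.

*Proof.* Let $A$ be as in the definition, and put $s=1/((1+\alpha)d)$. The set $(1-s)A+sC$ lies in $C$, and also in $A+s(C-C)\subset A+\frac1dC$. By the Brunn–Minkowski inequality, its $P$-measure is at least $2^{-(1-s)}\ge\frac12+\frac s3$.

For the second bound, take $C$ isotropic and put $q=P(A+\frac1dB^d)$. By (1), $q\le P(A+\frac1dC)$. The function $g=\min(\operatorname{dist}(\cdot,A),1/d)$ has median $0$, so (2) gives
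$$(1-q)/d\le\psi_d\,(q-\tfrac12).$$
Rearranging gives $q-\frac12\ge1/(2(1+d\psi_d))$. ∎

**Proposition 5.** Every isotropic body $C$ has a $\big(4e/\gamma(C),\,(d+1)^3\big)$-sampler.

*Proof.* Write $\gamma=\gamma(C)$. Let $\pi(w)=w/\max(1,\|w\|)$ be the radial retraction onto $C$. Let $\beta_0$ be the image under $\pi$ of Lebesgue measure on $\lambda C$, divided by $\operatorname{vol}C$. Its mass is at most $e$. It suffices to show that the pairs good for a given $y$ have $(\mu\otimes\beta_0)$-measure at least $\gamma/4$, since we may then take $\beta=(4/\gamma)\beta_0$.

*Step 1: a median scale.* Put $r(x)=\sup\{t:x+tC^\circ\text{ is light}\}$. As in (3), $x+r(x)C^\circ$ is light and $\mu(x+r(x)C)\ge1$. By (1), $\rho/(d+1)\le r\le\rho$. The inclusion $x+tC^\circ\subset x'+(t+\|x-x'\|)C^\circ$ gives
$$r(x')\le r(x)+\|x-x'\|.$$
Therefore $f_t(v)=r(y-tv)/t$ is jointly continuous in $t>0$ and $v$, and
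$$f_t(v')\le f_t(v)+\|v'-v\|.\tag{4}$$
For $v\in\theta C$, comparison with $f_t(0)$ yields
$$r(y)/t-d\le f_t(v)\le r(y)/t+\theta.$$

Let $P'$ be the uniform probability measure on $\theta C$, and let $I=\{t>0:P'(f_t\le1)\ge\frac12\}$. By Fatou's lemma, $I$ is closed in $(0,\infty)$. It contains $d\,r(y)$ and is disjoint from $(0,r(y)/(d+1))$. Fix $t=\min I$. Then
$$\frac{\rho(y)}{(d+1)^2}\le t\le d\rho(y),\qquad P'(f_t\le1)\ge\tfrac12,\qquad P'(f_t<1)\le\tfrac12.\tag{5}$$
The last inequality follows from Fatou's lemma on letting $t'\uparrow t$.

*Step 2: isoperimetry.* Put
$$A=\{v\in\theta C:f_t(v)\le1\},\qquad E=\{v\in\theta C:1\le f_t(v)\le\lambda\}.$$
By (4), $f_t\le\lambda$ on $A+\frac\theta dC$. By the definition of $\gamma$, this set has $P'$-measure at least $\frac12+\gamma$. With (5), this gives $P'(E)\ge\gamma$. Hence $P(E)\ge\gamma/4$.

*Step 3: counting good pairs.* Let $v\in E$ and $x=y-tv$, so that $t\le r(x)\le\lambda t$. For any $p\in x+r(x)C$, put
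$$w=\frac{p-x}t=v+\frac{p-y}t\in\lambda C,\qquad s=t\max(1,\|w\|)\in[t,r(x)].$$
Then $p+s(C^\circ-\pi(w))=x+sC^\circ$ is light. Consequently,
$$H(p,\pi(w))\supset x+tC^\circ=y+t(C^\circ-v)\supset B(y,t/d).$$
Also $|p-y|=t|w-v|\le2(d+1)t$. By (5), the pair $(p,\pi(w))$ is good for $y$ with $L=(d+1)^3$.

For fixed $p$, the map $v\mapsto w$ is a translation. By Fubini's theorem, the good pairs therefore have $(\mu\otimes\beta_0)$-measure at least
$$\int_E\mu\big(y-tv+r(y-tv)C\big)\,dP(v)\ge P(E)\ge\gamma/4.\qquad∎$$

## 4. A dimension-free sampler for the ball

Let $\sigma$ be the uniform probability measure on the unit sphere, and let $\delta_0$ be the unit mass at the origin.

**Proposition 6.** For $C=B^d$, the measure $2e(\sigma+\delta_0)$ is a $(4e,16d)$-sampler.

*Proof.* Fix $y$, and write $\rho=\rho(y)$, $\eta=\rho/(8d)$ and $t_1=8d\rho$. For a unit vector $v$ and $t\ge\eta$, let
$$D(v,t)=B\big(y-(t-\eta)v,\ t\big).$$
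These balls increase with $t$, starting from the light ball $B(y,\eta)$. Let $\tau(v)$ be the largest $t\in[\eta,t_1]$ for which $D(v,t)$ is light. Let $F_v$ be the closure of $D(v,\tau(v))$.

If $\tau(v)<t_1$, then $\mu(F_v)\ge1$. If $\tau(v)=t_1$, then $F_v$ contains the half-ball
$$\{x\in\overline B(y,\rho):\langle x-y,v\rangle\le0\},$$
because $\rho^2+(t_1-\eta)^2\le t_1^2$. By (3), in all cases $\mu(F_v)+\mu(F_{-v})\ge1$. Writing $V_p=\{v:p\in F_v\}$, we get
$$\int\sigma(V_p)\,d\mu(p)\ge\tfrac12.$$
It therefore suffices to prove, for every $p$, that
$$(\sigma+\delta_0)\{u:(p,u)\text{ is good for }y\}\ge\sigma(V_p)/e.\tag{6}$$

If $|p-y|\le\rho/4$, then $B(p,3\rho/4)$ is light and contains $B(y,\rho/2)$. So $(p,0)$ is good, and (6) holds.

Suppose $|p-y|>\rho/4$, and let $v\in V_p$. There is $t\in(\eta,\tau(v)]$ with $p\in\partial D(v,t)$. Since $y\in D(v,t)$, we have $t>\rho/8=d\eta$. Write
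$$p=y-(t-\eta)v+tu,\qquad|u|=1.$$
Then $D(v,t)=p+t(C^\circ-u)$ is light and contains $B(y,\eta)$. Also $|p-y|\le2t_1=16d\rho$. Thus $(p,u)$ is good.

Put $q=(p-y)/\eta$, so $|q|>1$. The last display is equivalent to
$$u-q=(1-\eta/t)(v-q).$$
So $u$ and $v$ are the two points at which a ray from $q$ meets the unit sphere, and hence $|u-q|\,|v-q|=|q|^2-1$. This says that $u=\iota(v)$, where $\iota$ is the inversion with centre $q$ and squared radius $|q|^2-1$.

The map $\iota$ does not depend on $v$, and it is a conformal bijection of the unit sphere. Its scale factor at $v$ is $|u-q|/|v-q|=1-\eta/t\ge1-1/d$. Hence
$$\sigma(\iota V_p)\ge(1-1/d)^{d-1}\sigma(V_p)\ge\sigma(V_p)/e,$$
which proves (6). ∎

As $\eta\to0$, the inversion becomes a reflection. In that form the argument is close to Steinitz's equal-angle argument for non-inscribable polytopes [8, §13.5].

## 5. From samplers to covers

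A *shell* with centre $z$ and radii $0\le a<b\le\infty$ is the set $\{x:a\le|x-z|\le b\}$. Call it *thin* if $b\le12a$, and *$\varepsilon$-sparse* if $\mu\{x:a<|x-z|<b\}\le\varepsilon$. The following decomposition is in the spirit of compressed quadtrees [9], and uses the farthest-point ordering of [7].

**Lemma 7.** Let $Z$ be a nonempty finite set and let $\varepsilon>0$. There is a family of at most $4\cdot7^d|Z|+N/\varepsilon$ shells, each thin or $\varepsilon$-sparse, such that every $y\in\mathbb R^d$ lies in one whose centre $z$ satisfies $|y-z|\le2\operatorname{dist}(y,Z)$.

*Proof.* Order $Z$ so that each $z_j$ with $j\ge2$ is a point farthest from $\{z_1,\dots,z_{j-1}\}$. Call that distance $s_j$, and set $s_1=\infty$. The sequence $(s_j)$ is nonincreasing, and $z_1,\dots,z_j$ are $s_j$-separated. Put
$$\Sigma_i=\{0,s_i\}\cup\{s_j:\ j>i,\ |z_j-z_i|\le3s_j\}\subset[0,s_i].$$
By volume comparison, each $j\ge2$ contributes to $\Sigma_i$ for at most $7^d-1$ indices $i<j$. So the sets $\Sigma_i$ have at most $7^d|Z|$ pairs of consecutive elements in total.

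*Claim.* If $a<b$ are consecutive in $\Sigma_i$, then no $z\in Z\setminus\{z_i\}$ satisfies $2a\le|z-z_i|<2b/3$.

Suppose that $z$ does, and put $t=|z-z_i|$. Let $j$ be least with $|z_j-z|\le t/2$. Then $j\ne i$, and $|z_j-z_i|\le3t/2<b\le s_i$. This forces $j>i$ and $s_j<b$. Minimality of $j$ gives $s_j>t/2\ge a$, and so also $|z_j-z_i|<3s_j$. Thus $s_j\in\Sigma_i\cap(a,b)$, a contradiction. This proves the claim.

Take the shell with centre $z_i$ for each consecutive pair $a<b$ in $\Sigma_i$. If it is not thin, split it at the radii $4a$ and $b/3$. The inner part is absent if $a=0$, and the outer part is absent if $b=\infty$. When present, these parts are thin.

The open middle parts $\{x:4a<|x-z_i|<b/3\}$ are pairwise disjoint. This is clear when they have the same centre. By the claim, a point $x$ of a middle part with centre $z_i$ satisfies
$$|x-z_i|\le2\operatorname{dist}(x,Z),\qquad|x-z_i|<s_i/3.$$
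If $x$ lay in middle parts with centres $z_i,z_j$, where $i<j$, we would get $|z_i-z_j|\le3|x-z_j|<s_j$, which is impossible.

An open middle part of measure $m$ can be cut into $\varepsilon$-sparse shells using at most $m/\varepsilon$ radii. Indeed, move outwards and make each cut as late as possible. Each cut then uses up measure at least $\varepsilon$, counting the cutting sphere. By disjointness, at most $N/\varepsilon$ cuts are made in total. Finally, for each $i\ge2$, add the thin shell with centre $z_i$ and radii $s_i,2s_i$. The number of shells is now at most $3\cdot7^d|Z|+|Z|+N/\varepsilon$.

The shells with centre $z_i$ cover $\{x:|x-z_i|\le2s_i\}$. Given $y$, let $z^*\in Z$ be a nearest point, at distance $h$. Let $i$ be least with $|y-z_i|\le2h$. Every earlier point has distance greater than $h$ from $z^*$, so $s_i>h$. Hence $y$ lies in a shell with centre $z_i$. ∎

**Proposition 8.** Suppose $C$ has a $(W,L)$-sampler $\beta$. Then, for every admissible $\mu$, every compact set $K$ can be covered by
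$$O\big(W(d\log L+\log W)\big)\,N$$
light homothets.

*Proof.* Assume $K\ne\emptyset$. Put $\omega=\mu\otimes\beta$, which has mass at most $WN$. Call an open set $Q$ *cheap* if
$$\omega\{(p,u):Q\subset H(p,u)\}\ge\tfrac12.$$
Every ball $B(y,\rho(y)/L)$ is cheap. We first cover $K$ by $\Gamma N$ cheap sets, with $\log\Gamma=O(d\log L+\log W)$.

*Step 1: centres and shells.* Start with $Z=\emptyset$. While the compact set $\{y\in K:\operatorname{dist}(y,Z)\ge3\rho(y)\}$ is nonempty, add to $Z$ a point of it that minimises $\rho$. The selected values of $\rho$ are nondecreasing, so the balls $\overline B(z,\rho(z))$ with $z\in Z$ are disjoint. By (3), the process stops with $|Z|\le N$. At that point $\operatorname{dist}(y,Z)<3\rho(y)$ on $K$.

Apply Lemma 7 with $\varepsilon=1/(2W)$. We obtain at most $(4\cdot7^d+2W)N$ shells. Assign each $y\in K$ to a shell containing it whose centre $z$ satisfies
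$$|y-z|\le6\rho(y).\tag{7}$$
Since $K$ is bounded, infinite outer radii may be replaced by large finite ones. Fix one shell, with centre $z$ and radii $a<b$, and put $M=4L^2\ge16$.

*Step 2: the ends of the shell.* For $s>0$, consider the assigned points with $s\le|y-z|\le Ms$. A maximal $s/(6L)$-separated subset of them has at most $(1+12LM)^d$ elements. By (7), the cheap balls $B(y,\rho(y)/L)$ around those elements cover all these points.

This handles thin shells completely. For a sparse shell, it handles the ranges of radii $[a,Ma]$ and $[b/M,b]$. If $a=0$, the first range consists of the single point $z$, which needs one cheap ball.

*Step 3: the middle of a sparse shell.* Put $s=b/M$. It remains to cover
$$X=\{x:Ma<|x-z|<s\},$$
which we may assume is nonempty. If $|y-z|=s$, then $B(y,s/2)$ lies in the open shell, so $\rho(y)\ge s/2$. If one such $y$ has $\rho(y)\ge2Ls$, its cheap ball covers $X$. So assume that all such $y$ have $\rho(y)<2Ls$, and fix one.

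A pair $(p,u)$ good for $y$ has $|p-z|\le s+2L^2s<b$. The pairs with $a<|p-z|<b$ have $\omega$-measure at most $W\varepsilon=\frac12$. Thus a set of pairs of measure at least $\frac12$ satisfies
$$|p-z|\le a,\qquad B\big(y,s/(2L)\big)\subset H(p,u).$$
Since $H(p,u)$ is open and convex, with $p$ in its closure, each such pair also satisfies
$$B\big((1-\kappa)p+\kappa y,\ \kappa s/(2L)\big)\subset H(p,u)\qquad(0<\kappa\le1).\tag{8}$$

Consider the open set
$$Q_y=\{z+\kappa(y'-z):\ Ma/s<\kappa<1,\ |y'-y|<s/(4L)\}.$$
The distance from $z+\kappa(y'-z)$ to the centre of the ball in (8) is less than
$$a+\frac{\kappa s}{4L}\le\frac{\kappa s}M+\frac{\kappa s}{4L}\le\frac{\kappa s}{2L}.$$
So $Q_y$ is cheap. Let $y$ range over a maximal $s/(4L)$-separated subset of the sphere $|y-z|=s$. This covers $X$ by at most $(1+8L)^d$ cheap sets.

Altogether, $K$ is covered by at most $\Gamma N$ cheap sets, where
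$$\Gamma=3(1+48L^3)^d(4\cdot7^d+2W).$$

*Step 4: sampling.* Draw $m=\lceil2WN\ln\Gamma\rceil$ independent pairs from the normalisation of $\omega$. A given cheap set lies in none of the resulting sets $H(p,u)$ with probability at most
$$\big(1-1/(2WN)\big)^m\le1/\Gamma.$$
Hence some outcome misses at most $N$ of our cheap sets. For each missed set, add one $H(p,u)$ that contains it.

This gives an open cover of $K$ with at most $m+N$ members. Shrink it to a cover by compact subsets. Enclose each of these in a closed homothet inside the corresponding $H(p,u)$. These homothets are light. ∎

## 6. Proofs of Theorems 1 and 2

*Upper bounds.* By Lemma 4 and Proposition 5, every isotropic body has a sampler with $L=(d+1)^3$ and $W=O(1+d\psi_d)=O(d)$. The first part of Lemma 4 alone gives $W\le24ed$ for symmetric bodies, and $W\le12ed(d+1)$ for all bodies. For the ball, Proposition 6 gives $W=4e$ and $L=16d$. Proposition 8 now proves Theorem 1(a) and the first assertion of Theorem 2.

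Let $S$ be finite, and give each of its points mass $1/k$. Each trace $S\cap H(p,u)$ lies in a light closed homothet. Give each trace the $(\mu\otimes\beta)$-measure of the pairs producing it. By the definition of a sampler, this yields a fractional cover of weight at most $WN$.

If the edges of a finite hypergraph have size at most $k$, then its covering number is at most $1+\ln k$ times its fractional covering number [12]. So $S$ has a cover by at most $W(1+\ln k)N$ light homothets. This proves Theorem 1(b) and completes the proof of Theorem 2.

*The lower bound.* Identify $\mathbb R^d$ with $\{x\in\mathbb R^{d+1}:\sum_lx_l=0\}$, and let $C=\{x:x_l\le1\text{ for all }l\}$. Every homothet has the form $\{x:x_l\le b_l\text{ for all }l\}$. The vertex $q_i$ of $C$ has $i$-th coordinate $-d$ and all other coordinates $1$. Hence a homothet containing two vertices of $C$ contains $C$.

Let $S_0$ consist of the $d+1$ vertices and $k$ interior points of $C$. Put $w=(d+1)q_1$, so that $|w_l|\ge d+1$ for every $l$, and let
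$$S=\bigcup_{j=1}^m(S_0+jw).$$
A light homothet contains at most one vertex of each copy $C+jw$.

Suppose a homothet contains vertices of the copies $j_1$ and $j_3$, where $j_1<j_2<j_3$. Then for every $l$,
$$b_l\ge\max(j_1w_l,j_3w_l)-d\ge j_2w_l+1.$$
So it contains the whole copy $j_2$ and is not light.

Thus a light homothet contains at most two of the $m(d+1)$ vertices. Since $N=m(k+d+1)/k$, every fractional cover has weight at least
$$\frac{m(d+1)}2=\frac{k(d+1)}{2(k+d+1)}\,N\ge\tfrac14\min(k,d)\,N.\qquad∎$$

## 7. Proof of Theorem 3

As in [19], we select homothets greedily, smallest first. The gain comes from applying this rule to the non-centred family $\overline H(p,u)$.

Take $C$ isotropic and put $R=\operatorname{vol}(C-C)/\operatorname{vol}C\ge2^d$. In this section, $u$ always lies in $\theta C$, so $C-u\supset\frac1dC$. Let $\omega$ be the restriction of $\mu\otimes P$ to $\mathbb R^d\times\theta C$. Its mass is at least $N/4$.

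Since $N>1$, the ratio $T=T(p,u)$ is finite. By continuity of measure, the closed homothet
$$\overline H(p,u)=p+T(C-u)$$
has measure at least $1$. Moreover, $T\ge\inf\rho/\operatorname{diam}C>0$.

**Lemma 9.** Let $H_0$ be a homothet of ratio $s$. The pairs satisfying $T(p,u)\ge s/\lambda$ and $\overline H(p,u)\cap H_0\ne\emptyset$ have $\omega$-measure $O(R)$.

*Proof.* By translating and dilating $\mu$, we may assume $H_0=C$. For $t>0$ and a Borel set $D$, we have
$$\omega\{(p,u):T(p,u)\ge t,\ p-tu\in D\}\le\frac{\operatorname{vol}D}{t^d\operatorname{vol}C}.\tag{9}$$
To see this, replace the variable $u$ by $x=p-tu$. For a pair being counted, the set $x+tC^\circ$ is light and contains $p$. So for each fixed $x$, the integral over $p$ is at most $1$.

Put $h=d^2+d^3$ and $\Lambda=dh$. We treat two ranges of $T$ separately.

*Pairs with $T<\Lambda$.* Suppose $t\le T<\lambda t$, and put $x=p-tu$. Then
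$$\overline H(p,u)\subset x+tC+\tfrac td(C-u).$$
If this set meets $C$, then $x\in(1+t/d)C-\lambda tC$.

For $a,b>0$, the sets $aC-bC$ and $bC-aC$ have equal volume, and their sum is $(a+b)(C-C)$. The Brunn–Minkowski inequality therefore gives
$$\operatorname{vol}(aC-bC)\le\Big(\frac{a+b}2\Big)^d\operatorname{vol}(C-C).$$
By (9), the relevant pairs with $t\le T<\lambda t$ have measure at most
$$R\Big(\frac{1+1/t}2+\frac1d\Big)^d\le e^2R\Big(\frac{1+1/t}2\Big)^d.$$

Sum this over $t=\lambda^j$ with $j\ge-1$ and $\lambda^j<\Lambda$. There are $O(d\log d)$ such $j$. The factor $((1+1/t)/2)^d$ is at most

- $e^{1/2}$ for $j=-1$;
- $e^{-j/4}$ for $0\le j\le d$, because then $\lambda^{-j}\le1-j/(2d)$;
- $(3/4)^d$ for $j>d$.

The total is therefore $O(R)$.

*Pairs with $T\ge\Lambda$.* Let $q\in C\cap\overline H(p,u)$. By (1), $-q\in dC\subset d^2(C-u)$. Adding $q$ and $-q$ gives $0\in p+(T+d^2)(C-u)$. Let $t^*\le T+d^2$ be the least $t\ge0$ with $0\in p+t(C-u)$.

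If $t^*\le\Lambda$, then $p-\Lambda u\in-\Lambda C$. By (9), these pairs have measure at most $1$.

Suppose $t^*>\Lambda$. Then $p\ne0$, and minimality of $t^*$ gives $p=t^*(u-v)$ for some $v\in\partial C$. For $v\in\partial C$ and $t>h$, define
$$G_v(t)=-tv+(t-h)C^\circ.$$
These sets increase with $t$, since $G_v(t')=G_v(t)+(t'-t)(C-v)$ for $t'>t$. So the union $G_v$ of those that are light is itself light.

For our pair, $-d^2u\in d^3C$, and hence
$$G_v(t^*)\subset-t^*v+d^2u+(t^*-d^2)C^\circ=p+(t^*-d^2)(C^\circ-u).$$
The right side is light because $t^*-d^2\le T$. Also $p=-t^*v+t^*u\in G_v(t^*)$, because $\theta t^*<t^*-h$. Thus $p\in G_v$.

Put $U_p=\{v\in\partial C:p\in G_v\}$. We have shown that $u=v+p/t^*$ lies in $C\cap(U_p+\mathbb Rp)$. Projecting along $p$ shows that this set has volume at most $\operatorname{diam}(C)\,\mathcal H^{d-1}(U_p)$, where $\mathcal H^{d-1}$ is surface measure. By Fubini's theorem, the remaining pairs have measure at most
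$$\frac{\operatorname{diam}C}{\operatorname{vol}C}\int_{\partial C}\mu(G_v)\,d\mathcal H^{d-1}(v)\le2d(d+1).$$
Here we used $\mathcal H^{d-1}(\partial C)\le d\operatorname{vol}C$, which follows from $B^d\subset C$. Finally, $1+2d(d+1)=O(2^d)=O(R)$. ∎

Now select homothets $\overline H(p,u)$ one at a time. Among those disjoint from all earlier selections, choose one whose ratio is at most $\lambda$ times the infimum of the available ratios. The selected sets are disjoint and each has measure at least $1$, so the process stops after some number $m\le N$ of steps.

At the end, every $\overline H(p,u)$ meets a selected homothet, and the first one it meets has ratio at most $\lambda T(p,u)$. Lemma 9 gives $N/4\le m\cdot O(R)$. Hence $m=\Omega(N/R)$. ∎
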